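\documentclass[11pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\bB}{\mathbf B}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Generators of algebras of differential operators]{On the number of generators of an algebra of differential operators}
\author{Claude}
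\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Forster's theorem bounds the number of generators of a projective module by a linear function of the dimension of the base ring. U.~First, Z.~Reichstein and B.~Williams showed that linear growth is unavoidable for the forms of any finite-dimensional complex algebra whose automorphism group is not unipotent.

We show that the dependence on the dimension disappears for algebras of differential operators. The Weyl algebra of a symplectic module of rank at least $4$, over any finitely generated $\C$-ring, is generated by two elements. So is the algebra of differential operators on any smooth affine complex variety of positive dimension, and so is every simple quotient of the enveloping algebra of a finite-dimensional complex Lie algebra. The proof of the first result shows that the non-generating pairs in a Weyl algebra have arbitrarily large codimension.
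\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\C$. An \emph{algebra} is associative and unital, and a \emph{$\C$-ring} is a commutative $\C$-algebra. If $B$ is an algebra over a $\C$-ring $R$, then $\gen_R(B)$ denotes the least number of elements generating $B$ as an $R$-algebra.

O.~Forster \cite{Fo} proved that $d+n$ elements suffice to generate a projective module of rank $n$ over a noetherian ring of Krull dimension $d$. U.~First and Z.~Reichstein \cite{FR} extended this to the forms of any finite-dimensional algebra $A$. With B.~Williams, they then obtained the following estimates.

\begin{theorem}[\cite{FRW}]\label{thm.frw}
\leavevmode
\begin{enumerate}
\item[(a)] An Azumaya algebra of degree $s\ge2$ over a finitely generated $\C$-ring of dimension $d$ is generated by $\lfloor d/(s-1)\rfloor+2$ elements.
\item[(b)] Let $A$ be a finite-dimensional algebra whose automorphism group is not unipotent. Then there are forms of $A$ over $d$-dimensional $\C$-rings that need at least $d/(2\dim A)-O(1)$ generators.
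\end{enumerate}
\end{theorem}

Linear growth also occurs when one counts generators over the base field. The coordinate ring of a smooth affine variety of dimension $d$ is generated by $2d+1$ elements \cite{Sr}, and this bound is attained \cite{BMS}.

The coefficient of $d$ in Theorem~\ref{thm.frw}(a) tends to $0$ as $s$ grows. This draws attention to simple algebras of infinite dimension, and to families of them. The basic examples are:
\begin{enumerate}
\item[(i)] the Weyl algebra $W(E)$ of a projective $R$-module $E$ of rank $2n$ with a symplectic form, which is an $R$-form of the $n$-th Weyl algebra $A_n$;
\item[(ii)] the algebra $\cD(X)$ of differential operators on a smooth affine variety $X$;
\item[(iii)] simple quotients of enveloping algebras.
\end{enumerate}
The theorems of Forster and Srinivas give $\gen_R W(E)\le \dim R+2n$ and $\gen_\C\cD(X)\le 4\dim X+1$. For the associated graded algebras, which are commutative, no bound independent of the dimension exists.

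\begin{question}\label{q.main}
Does the number of generators of the algebras (i)--(iii) grow with the dimension?
\end{question}

It does not: two generators always suffice. Our first main result shows that Theorem~\ref{thm.frw}(b) has no counterpart for the Weyl algebra.

\begin{theorem}\label{thm.weyl}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] Given $d$, the following holds for all sufficiently large odd $N$. In the space of pairs of elements of $A_n$ of degree at most $N$, the pairs that fail to generate $A_n$ lie in a closed subset of codimension greater than $d$.
\item[(b)] Let $R\ne0$ be a finitely generated $\C$-ring and $E$ a symplectic $R$-module of rank $2n$. Then $\gen_R W(E)=2$.
\end{enumerate}
\end{theorem}

Our second main result counts generators over $\C$. Here all the functions on $X$ have to be recovered from the two generators as well.

\begin{theorem}\label{thm.dx}
Let $X$ be a smooth irreducible affine variety of positive dimension. Then $\gen_\C\cD(X)=2$. One of the two generators may be taken to be a function on $X$.
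\end{theorem}

Our third result is more elementary.

\begin{theorem}\label{thm.env}
Let $\mathfrak g$ be a finite-dimensional Lie algebra. Every simple quotient of $U(\mathfrak g)$ is generated by two elements.
\end{theorem}

Theorem~\ref{thm.frw}(a) is proved in \cite{FRW} by computing the codimension of the non-generating tuples and applying a versality theorem. We follow this plan for Theorem~\ref{thm.weyl}, but two things go wrong in infinite dimension. There is no bounded family of maximal subalgebras over which to count parameters. Also, generation cannot be checked on fibres, since $W(E)$ is not a finite $R$-module.

We handle both difficulties by showing that the algebra is a finite module over the subalgebra $S$ generated by a suitable pair. This must be done even when the principal symbols of the pair and their iterated Poisson brackets have common zeros, because such zeros occur in bounded codimension. Simplicity then forces $S$ to be the whole algebra.

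The paper is organized as follows. Section~\ref{s.notation} fixes notation, and Section~\ref{s.prelim} gives the criterion for generation used in the first two theorems. In Section~\ref{s.symbols} we study the iterated Poisson brackets of two forms. Theorems~\ref{thm.weyl}, \ref{thm.dx} and~\ref{thm.env} are proved in Sections~\ref{s.weyl}, \ref{s.dx} and~\ref{s.env}, respectively.

\begin{remark}
J.~T.~Stafford \cite{St} proved that every one-sided \emph{ideal} of $A_n$ has two generators; see \cite{AMP} for recent progress in that direction. These are statements about modules, and we do not use them. For Lie algebras, I.~Beldiev \cite{Be} showed that the vector fields on affine space are $2$-generated; for finite generation on any smooth affine variety, see \cite{Bo}. The primitive element theorem for differential fields of E.~Kolchin and G.~Pogudin \cite{Po} is a birational relative of our results.

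The equality $\gen_\C A_n=2$ is an easy case of Proposition~\ref{p.weights} and may be folklore. That argument needs an inner grading, which the algebras in Theorems~\ref{thm.weyl}(b) and~\ref{thm.dx} do not come with.
\end{remark}

\begin{remark}
We do not know whether every finitely generated simple noetherian $\C$-algebra is $2$-generated. Our proof of Theorem~\ref{thm.weyl} also leaves out the case $n=1$; the assumption $n\ge2$ is needed in Proposition~\ref{p.finite}.
\end{remark}

\section{Notational conventions}\label{s.notation}

\begin{itemize}
\item A \emph{general} element of a finite-dimensional affine space is one lying in a suitable dense open subset.

\item Filtrations $F_0\subset F_1\subset\cdots$ are exhaustive. A subalgebra $S$ of a filtered algebra $A$ carries the induced filtration, so that $\gr S\subset\gr A$.

\item A \emph{symplectic $R$-module} is a finitely generated projective module $E$ with a perfect alternating form $\omega$. The algebra $W(E)$ is generated by $E$, subject to $ab-ba=\omega(a,b)$, and is filtered by degree. One has $\gr W(E)=\Sym_R E$ and $[F_i,F_j]\subset F_{i+j-2}$.

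\item $V$ is a symplectic vector space of dimension $2n$. We put
\[ A_n=W(V),\quad G=\operatorname{Sp}(V),\quad P=\Sym V,\quad \Pi=\operatorname{Proj}P,\quad m=\dim\Pi=2n-1. \]

\item $\cD(X)$ is filtered by order. One has $\gr\cD(X)=\cO(T^*X)$ and $[F_i,F_j]\subset F_{i+j-1}$.
\end{itemize}

Both $A_n$ and $\cD(X)$ are simple domains \cite[Chapters 1 and 15]{MR}. In both cases the commutator induces a Poisson bracket on the associated graded algebra. For every subalgebra $S$, the algebra $\gr S$ is closed under this bracket.

\section{Preliminaries on subalgebras of simple algebras}\label{s.prelim}

The following is the usual conductor argument.

\begin{lemma}\label{l.conductor}
Let $S$ be a subalgebra of a simple domain $A$. Assume that
\begin{enumerate}
\item[(i)] $A$ is finitely generated as a left and as a right $S$-module;
\item[(ii)] for every $a\in A$ there are nonzero $s,t\in S$ with $as\in S$ and $ta\in S$.
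\end{enumerate}
Then $S=A$.
\end{lemma}

\begin{proof}
Write $A=Sa_1+\dots+Sa_r$. Choose nonzero $s_1,\dots,s_r\in S$ successively so that $a_is_1\cdots s_i\in S$. Then $s=s_1\cdots s_r$ satisfies $As\subset S$. Symmetrically, $tA\subset S$ for some nonzero $t\in S$. Since $st\neq0$ and $A$ is simple, $A=AstA\subset S$.
\end{proof}

\begin{lemma}\label{l.graded}
Let $A$ be a simple filtered algebra such that $\gr A$ is a finitely generated commutative domain, and let $S\subset A$ be a subalgebra. If $\gr A$ is a finite module over $\gr S$ and has the same field of fractions, then $S=A$.
\end{lemma}

\begin{proof}
Lifting homogeneous module generators gives condition (i) of Lemma~\ref{l.conductor}. The ring $\gr S$ is finitely generated by the Artin--Tate lemma. The quotient filtration on the left $S$-module $A/S$ is good, and $\gr(A/S)=\gr A/\gr S$ is a torsion $\gr S$-module.

The support of the associated graded module does not depend on the good filtration, and can only shrink on passing to a submodule \cite[Appendix D]{HTT}. Hence $A/S$ contains no copy of $S$. The same holds on the right, which gives condition (ii).
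\end{proof}

\section{Geometry of pairs of symbols}\label{s.symbols}

Let $u,v$ be elements of a Poisson algebra. The \emph{words} of length $1$ are $u$ and $v$. The words of length $\ell+1$ are $\{u,w\}$ and $\{v,w\}$, where $w$ is a word of length $\ell$. Let $I_K(u,v)$ be the ideal generated by the words of length at most $K$. By the Leibniz rule,
\begin{equation}\label{e.recursion}
I_{K+1}=I_K+(\{I_1,I_K\}).
\end{equation}
Thus $I_K(u,v)$ depends only on the ideal $(u,v)$.

If $u,v\in P_N$, a word of length $\ell$ is homogeneous of degree $\ell(N-2)+2$. So $I_K(u,v)$ defines a closed subscheme $Y_K(u,v)\subset\Pi$. The purpose of this section is to prove the following.

\begin{proposition}\label{p.symbols}
For every $d\ge1$ there are positive integers $K$ and $\mu$ with the following property. For all sufficiently large odd $N$, there is a closed $G$-stable subset $Z\subset P_N\times P_N$ of codimension greater than $d$ such that, for $(u,v)\notin Z$,
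\begin{enumerate}
\item[(a)] $Y_K(u,v)$ is finite of length at most $\mu$;
\item[(b)] the words of length at most $K$ generate the field of fractions of $P$.
\end{enumerate}
\end{proposition}

It is essential that $K$ and $\mu$ do not depend on $N$.

We begin locally. Fix $z\in\Pi$ with local ring $(\cO_z,\m)$, and fix $g\in V$ not vanishing at $z$. The localization $\cO_z[g^{\pm1}]$ of $P$ is a graded Poisson algebra, and we identify its homogeneous ideals with the ideals of $\cO_z$. This defines $I_K(a,b)\subset\cO_z$ for $a,b\in\cO_z$. By \eqref{e.recursion}, the ideal of $Y_K(u,v)$ at $z$ is $I_K(u/g^N,v/g^N)$.

\begin{lemma}\label{l.transversal}
The condition $I_{2n}(a,b)\ne\cO_z$ defines a closed subset of codimension at least $m+1$ in $(\cO_z/\m^{2n})^2$.
\end{lemma}

\begin{proof}
A word of length $\ell$ involves derivatives of order less than $\ell$. So the condition is closed and depends only on $a,b$ modulo $\m^{2n}$.

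Consider the vector field $\xi_a=g^2\{a,-\}$ on $\Pi$ near $z$. The ideal $I_{2n}(a,b)$ contains $\xi_a^j(b)$ for $0\le j<2n$. If $\xi_a(z)\ne0$, their vanishing at $z$ imposes $2n=m+1$ independent linear conditions on $b$. The case $\xi_b(z)\neq0$ is symmetric.

There remain the pairs for which $a$, $b$, $\xi_a$ and $\xi_b$ all vanish at $z$. The map $T_z^*\Pi\to T_z\Pi$, $da\mapsto\xi_a(z)$, has a one-dimensional kernel, namely the line that $\omega$ identifies with the radial direction. So these pairs have codimension $2m\ge m+1$.
\end{proof}

For $s\ge1$, put
\[ \Sigma_s=\{(a,b)\ :\ \dim \cO_z/(I_s(a,b)+\m^{s+1})>s\}. \]
This is the preimage of a closed subset of $(\cO_z/\m^{2s})^2$, so it has a well-defined codimension. If $(a,b)\notin\Sigma_s$, then $I_s+\m^j=I_s+\m^{j+1}$ for some $j\le s$. By Nakayama's lemma, $\m^s\subset I_s(a,b)$, and $I_s(a,b)$ has colength at most $s$. In particular, $\Sigma_{s+1}\subset\Sigma_s$.

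The next proof follows J.-C.~Tougeron's method for properties that fail only in infinite codimension \cite{To}.

\begin{lemma}\label{l.infinite}
The codimension of $\Sigma_s$ tends to infinity with $s$.
\end{lemma}

\begin{proof}
Otherwise it is constant for $s\ge s_0$. The components of $\Sigma_s$ of this codimension then form a decreasing sequence of nonempty finite sets, so one component lies in every $\Sigma_s$. Hence there is a pair $(a_0,b_0)$ such that every pair congruent to it modulo $\m^{2s_0}$ lies in every $\Sigma_s$.

Take $N$ large, and consider the pairs $u,v\in P_N$ with $(u/g^N,v/g^N)\equiv(a_0,b_0)$ modulo $\m^{2s_0}$. They realize all jets of order less than $2n$ at each point of $\Pi-\{z\}$. By Lemma~\ref{l.transversal}, a general such pair has $Y_{2n}(u,v)$ supported in $\{z\}$. Then $I_{2n}(u/g^N,v/g^N)$ has finite colength, and the pair lies outside $\Sigma_s$ for large $s$. This is a contradiction.
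\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.symbols}]
Choose $s\ge2n$ so that $\Sigma_s$ has codimension greater than $d+m$. Since $G$ acts transitively on $\Pi$, the same $s$ works at every point. Put $\mu=ds$, and let $K\ge s$ be even with $K/2>d+4n$. Let $Z$ be the closure of the set where (a) or (b) fails. It is $G$-stable, and we must bound its dimension.

(a) For large $N$, the space $P_N$ realizes all jets of order less than $2s$ at any $d+1$ distinct points. So the pairs that lie in $\Sigma_s$ at some point of $\Pi$ have codimension greater than $d$. By Lemma~\ref{l.transversal}, the pairs for which $Y_{2n}(u,v)$ has more than $d$ points have codimension at least
\[ (d+1)(m+1)-(d+1)m=d+1. \]
For every other pair, $Y_s(u,v)$ has length at most $ds$, and so does its subscheme $Y_K(u,v)$.

(b) The pairs with $u=0$ have large codimension. Fix $u\ne0$, let $U\subset V^*$ be the set where $u\ne0$, and let $\xi=\{u,-\}$. At no point of $U$ is $\xi$ a multiple of the Euler vector field. Indeed, $\xi(u)=0$ would force the multiple to be zero, so $du$, and hence $u$, would vanish there.

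Consequently, for $z\in U$, the functional $v\mapsto \xi^j(v)(z)$ has order exactly $j$ in the jet of $v$ at $[z]\in\Pi$. For large $N$, these functionals with $0\le j<K$ are linearly independent on $P_N$.

Let $z\ne z'$ be points of $U$, and consider the linear conditions
\[ \xi^j(v)(z)=\xi^j(v)(z'),\qquad 0\le j<K. \]
If $[z]\ne[z']$, they are independent for large $N$. If $z'=\lambda z$, they read
\[ (1-\lambda^{N+j(N-2)})\,\xi^j(v)(z)=0. \]
Consecutive exponents are coprime because $N$ is odd, and $\lambda\ne1$. So at least $K/2$ independent conditions remain.

Since $\dim(U\times U)=4n$, the map $(\xi^j(v))_{j<K}$ is injective on $U$ for all $v$ outside a subset of codimension at least $K/2-4n>d$. In characteristic $0$, an injective morphism is birational onto its image. This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm.weyl}}\label{s.weyl}

The following proposition is the main step. It is a quantitative form, in families, of the principle behind Bernstein's inequality: the commutation relations rule out modules with small support.

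\begin{proposition}\label{p.finite}
Let $R$ be a finitely generated $\C$-ring, $E$ a symplectic $R$-module of rank $2n\ge4$, and $B=W(E)$. Let $x,y\in F_NB$ have symbols $u,v\in\Sym^NE$. Assume that, in the fibre over every closed point of $\Spec R$, the scheme $Y_K(u,v)$ is finite of length at most $\mu$. If $N>2K+2\mu$, then $B$ is finitely generated as a left and as a right module over the $R$-subalgebra $S$ generated by $x$ and $y$.
\end{proposition}

\begin{proof}
Let $\bB=\bigoplus_iF_iB$ be the Rees algebra. It has a central non-zero-divisor $\hbar$ of degree $1$, with $\bB/\hbar\bB=\Sym E$ and $\bB/(\hbar-1)\bB=B$. The operation $\hbar^{-2}[-,-]$ on $\bB$ lifts the Poisson bracket.

View $x,y$ as elements of $\bB_N$, and use this operation to lift the words of length at most $K$. Let $J$ be the left ideal generated by the lifts. Every iterated commutator of $x$ and $y$ lies in $\bB x+\bB y$, so
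\begin{equation}\label{e.J}
\hbar^{2K}J\subset\bB x+\bB y.
\end{equation}
Put $M=\bB/J$ and $C=M/\hbar M=\Sym E/I_K(u,v)$.

\smallskip
\textbf{Claim.} The module $H=\hbar^{2\mu}M/\hbar^{2\mu+1}M$ vanishes in large degrees.

\smallskip
Up to a shift, $H$ is a graded quotient of $C$. Its graded pieces are finite $R$-modules, and once a piece of degree at least $2\mu$ vanishes, so do all later ones. By quasi-compactness, it suffices to prove the claim after localizing at a maximal ideal of $R$. We may then identify $E$ with $V\otimes R$.

Choose a nonzero $g\in V$ that vanishes at no point of $Y_K(u,v)$ in the closed fibre. By Nakayama's lemma, for large $i$ the $R$-module $C_i$ is generated by $\mu$ elements, and $C_{i+1}=gC_i$. Hence $C$ is finite over $R[g]$, and $C[g^{-1}]$ is generated by $\mu$ elements over $R[g^{\pm1}]$.

Regard $M$ as a module over the commutative ring $R[g,\hbar]$, and put
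\[ \Lambda=R[g^{\pm1},\hbar],\qquad L=(M/\hbar^{2\mu+1}M)[g^{-1}]. \]
Since $L/\hbar L=C[g^{-1}]$ and $\hbar$ is nilpotent on $L$, the $\Lambda$-module $L$ is generated by $\mu$ elements.

As $n\ge2$, there are $p,q\in V$ orthogonal to $g$ with $\omega(p,q)=1$. They act on $L$ by $\Lambda$-linear maps satisfying $pq-qp=\hbar^2$. By the Cayley--Hamilton theorem, $f(p)=0$ on $L$ for a monic polynomial $f$ of degree $\mu$ over $\Lambda$. Taking the commutator with $q$ a total of $\mu$ times gives $\mu!\,\hbar^{2\mu}=0$ on $L$. Thus $H[g^{-1}]=0$. Since $H$ is finite over $R[g]$, it is killed by a power of $g$ and is finite over $R$. This proves the claim.

\smallskip
By the claim, $\hbar^{2\mu}\bB_i\subset J+\hbar^{2\mu+1}\bB_{i-1}$ for all $i$ greater than some $i_0$. Multiply by $\hbar^{2K}$ and use \eqref{e.J}. With $c=2K+2\mu$, this gives
\[ \hbar^c\bB_i\subset\bB_{i+c-N}\,x+\bB_{i+c-N}\,y+\hbar^{c+1}\bB_{i-1}. \]
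Now set $\hbar=1$. Since $c<N$, we obtain $F_i\subset F_{i-1}x+F_{i-1}y+F_{i-1}$ for $i>i_0$. By induction, $B=F_{i_0}S$. The same argument with right ideals treats the other side.
\end{proof}

\begin{proposition}\label{p.fibre}
Suppose that the symbols of $x,y\in F_NA_n$ satisfy conditions (a) and (b) of Proposition~\ref{p.symbols}, where $n\ge2$ and $N>2K+3\mu$. Then $x$ and $y$ generate $A_n$.
\end{proposition}

\begin{proof}
Let $S$ be the subalgebra they generate. Proposition~\ref{p.finite} gives condition (i) of Lemma~\ref{l.conductor}. To obtain condition (ii), we show that $S$ occupies more than half of $A_n$.

Let $Q\subset\gr S$ be the algebra generated by the words of length at most $K$. By (b), there is an integer $D=tN$, divisible by the degrees of these words, such that the linear system $Q_D$ maps $\Pi$ birationally onto its image. Every word $w$ of length at most $K$ has degree at least $N$, so the base ideal $\mathfrak b$ of $Q_D$ locally contains $w^t$. In particular, the base locus lies in $Y_K(u,v)$.

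At a point $z$ where $Y_K(u,v)$ has length $\ell_z$, we have $\m^{\ell_z}\subset I_K(u,v)$. So $\m^{t\ell_z}$ is integral over $\mathfrak b_z$, and the Hilbert--Samuel multiplicity satisfies $e(\mathfrak b_z)\le(t\ell_z)^m$. By \cite[Proposition 4.4]{Fu}, the image of $\Pi$ has degree
\[ D^m-\sum_z e(\mathfrak b_z)\ \ge\ D^m-(t\mu)^m\ \ge\ \tfrac23D^m. \]
Therefore
\begin{equation}\label{e.density}
\dim Q_i\ge\tfrac23\,i^m/m!-O(i^{m-1})
\end{equation}
whenever $D$ divides $i$. By (b), the degrees of the nonzero homogeneous elements of $Q$ have greatest common divisor $1$, so they meet every class modulo $D$. Multiplying by one fixed element from each class, we obtain \eqref{e.density} for all $i$.

Summing over degrees gives $\dim(S\cap F_i)\ge(\frac23-o(1))\dim F_i$. If $0\ne a\in F_j$ and $i$ is large, the subspaces $a(S\cap F_i)$ and $S\cap F_i$ of $F_{i+j}$ therefore meet nontrivially. So do $(S\cap F_i)a$ and $S\cap F_i$. This is condition (ii).
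\end{proof}

Propositions~\ref{p.symbols} and~\ref{p.fibre} prove Theorem~\ref{thm.weyl}(a). For part (b) we use the versality theorem of \cite[Section 5]{FRW}. It states the following. Let $W$ be a faithful finite-dimensional representation of $G$, and let $Z\subset W$ be closed and $G$-stable, of codimension greater than $d$. Then every $G$-torsor over a finitely generated $\C$-ring of dimension at most $d$ admits an equivariant morphism to $W-Z$.

\begin{proof}[Proof of Theorem~\ref{thm.weyl}(b)]
Take $d\ge\max(1,\dim R)$. Choose $K,\mu,N,Z$ as in Proposition~\ref{p.symbols}, with $N>2K+3\mu$. The representation $P_N\times P_N$ is faithful because $N$ is odd. Apply the versality theorem to the torsor of symplectic frames of $E$. This produces $u,v\in\Sym^NE$ whose value in every closed fibre lies outside $Z$. Lift them to $x,y\in F_NB$, where $B=W(E)$, and let $S$ be the $R$-algebra they generate.

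By Proposition~\ref{p.fibre}, $B=S+\mathfrak nB$ for every maximal ideal $\mathfrak n$ of $R$. By Proposition~\ref{p.finite}, $B/S$ is a finitely generated left $S$-module. If it were nonzero, it would have a simple quotient. That quotient has countable dimension over $\C$, so by Dixmier's form of Schur's lemma the central subring $R$ acts on it by scalars. It is then killed by some $\mathfrak n$, contradicting $B/S=\mathfrak n(B/S)$. Hence $S=B$.

Finally, $B$ is not commutative, so one generator does not suffice.
\end{proof}

\section{Proof of Theorem~\ref{thm.dx}}\label{s.dx}

Let $d=\dim X$ and $\cO=\cO(X)$, and let $T$ be the module of vector fields on $X$. Thus $\gr\cD(X)=\Sym_\cO T$. We view $\sigma\in\Sym^NT$ as a symmetric $N$-linear form on covectors, and use exponents for repeated arguments. For $\varphi\in\cO$,
\begin{equation}\label{e.polar}
\{\sigma,\varphi\}=N\,\sigma(d\varphi,-,\dots,-).
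\end{equation}

The algebra $\cD(X)$ is not commutative, so it needs at least two generators. By Lemma~\ref{l.graded}, two elements generate $\cD(X)$ as soon as the subalgebra $S$ they generate has the following properties.
\begin{enumerate}
\item[(A)] $\cO$ is finite and birational over $S\cap\cO$.
\item[(B)] The homogeneous elements of $\gr S$ of positive degree have no common zero in $T^*X$ outside the zero section.
\item[(C)] The vector fields in $\gr S$ span the tangent space at a general point.
\end{enumerate}
Indeed, (B) makes $\Sym T$ finite over the ring generated by $\cO$ and $\gr S$, and (A) makes that ring finite over $\gr S$. Conditions (A) and (C) give equality of the fields of fractions.

Embed $X$ as a closed subvariety of an affine space. Let $\widetilde X$ be its projective closure, and put $H=\widetilde X-X$. Write $\cO_{\le k}$ for the restrictions to $X$ of the polynomials of degree at most $k$. An element $f\in\cO_{\le k}$ has a \emph{leading form} $\hat f$ of degree $k$ on $H$. Functions whose leading forms have no common zero on $H$ define a finite morphism on $X$.

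Our first generator is a general affine-linear function $x$. Its set $C$ of critical points is finite, and each of them is nondegenerate.

\subsection*{The case $d\ge2$}

Fix $N>2d$. The second generator will be any operator whose symbol is the element $\sigma\in\Sym^NT$ constructed below. We say that $\sigma$ is \emph{nonsingular at $z$} if $\sigma_z$ defines a smooth hypersurface in $\mathbb P(T_z^*X)$.

\smallskip
\textbf{Step 1: a second function.} Let $\mathfrak a$ be the $N$-th power of the ideal of $C$. It is the image of the map $\Sym^NT\to\cO$, $\sigma\mapsto\sigma(dx^N)$. Take $k$ large and $f$ general in $\mathfrak a\cap\cO_{\le k}$. Put
\[ \Gamma=\{dx\wedge df=0\}\subset X,\qquad \Delta=\Gamma\cap\{f=0\}. \]
Then $C\subset\Delta$, and we claim the following.
\begin{enumerate}
\item $\Delta$ is finite.
\item Every $\sigma$ with $\sigma(dx^N)=f$ is nonsingular at the points of $C$.
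\item The closure of $\Gamma$ in $\widetilde X$ does not meet $\{\hat x=\hat f=0\}\subset H$.
\end{enumerate}

Assertion (1) holds because, at a point outside $C$, membership in $\Delta$ imposes $d$ independent conditions on $f$.

At $z\in C$, the Hessian of $x$ identifies $\sigma_z$ with the Taylor term of $f$ of degree $N$. This term is general, which gives (2).

For (3), choose a resolution of $\widetilde X$ that is an isomorphism over $X$ and whose boundary is a simple normal crossings divisor. The linear systems containing $x$ and $f$ have no base points on the boundary. By Bertini's theorem, near a point above $\{\hat x=\hat f=0\}$ we can write
\[ x=\alpha/\tau,\qquad f=\beta/\tau^k. \]
Here $\alpha$, $\beta$ and local equations of the boundary components form part of a coordinate system, and $\tau$ is a monomial in those equations. The coefficient of $d\alpha\wedge d\beta$ in $dx\wedge df$ is $\tau^{-k-1}$. So $\Gamma$ misses a neighbourhood of the point, proving (3).

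\smallskip
\textbf{Step 2: the symbol.} Choose $\sigma_0$ with $\sigma_0(dx^N)=f$. Let $\Sigma=\{\rho\in\Sym^NT:\rho(dx^N)=0\}$. The map
\[ L\colon\Sigma\to\cO^{\oplus N},\qquad \rho\mapsto\bigl(\rho(dx^{N-j},df^j)\bigr)_{1\le j\le N}, \]
is surjective over $X-\Gamma$. Its image therefore contains $\mathfrak b^{\oplus N}$, where $\mathfrak b$ is a power of the ideal of $\Gamma$.

Choose a finite-dimensional subspace $W_0$ that generates the $\cO$-module $\Sigma$. Then take $l$ large, and choose a subspace $W_1\subset\Sigma$ that $L$ maps isomorphically onto $(\mathfrak b\cap\cO_{\le l})^{\oplus N}$. Put
\[ \sigma=\sigma_0+w_0+w_1,\qquad f_j=\sigma(dx^{N-j},df^j), \]
with $(w_0,w_1)$ general in $W_0\times W_1$. By \eqref{e.polar}, the algebra $S$ contains $f=\sigma(dx^N)$, and hence $f_1,\dots,f_N$.

We will use two features of this family.
\begin{itemize}
\item For fixed $w_0$, the $f_j$ vary independently over cosets of $\mathfrak b\cap\cO_{\le l}$, with representatives of degree less than $l$.
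\item For $z\notin C$, the form $\sigma_z$ varies over the whole affine hyperplane $\{\sigma_z(dx^N)=f(z)\}$.
\end{itemize}
A general member of this hyperplane is nonsingular. Together with (1) and (2), this shows that $\sigma$ is nonsingular at all points of $\Delta$, and at a general point of $X$.

\smallskip
\textbf{Step 3: conditions (A) and (C).} For large $l$, the common zeros on $H$ of the leading forms of $\mathfrak b\cap\cO_{\le l}$ lie in the closure of $\Gamma$. By (3), these forms have no base point on $\{\hat x=\hat f=0\}$. Since $N\ge d$, the forms $\hat x,\hat f,\hat f_1,\dots,\hat f_N$ have no common zero. So $\cO$ is finite over $S\cap\cO$.

The space $\mathfrak b\cap\cO_{\le l}$ separates the points of $X-\Gamma$. As $N>2d$, the map $(f_1,\dots,f_N)$ is injective on this dense open set. This proves (A).

By \eqref{e.polar}, $\gr S$ contains the vector fields $\sigma(d\varphi_1,\dots,d\varphi_{N-1},-)$ for all $\varphi_i\in S\cap\cO$. At a general point, the differentials of such functions span the cotangent space, and $\sigma$ is nonsingular. This proves (C).

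\smallskip
\textbf{Step 4: condition (B).} Let $\mathfrak j\subset\Sym T$ be the ideal generated by the homogeneous elements of $\gr S$ of positive degree. Suppose that $(z,p)$ is a zero of $\mathfrak j$ with $p\ne0$.

We first show that $z\in\Delta$. We may assume $z\notin C$. We have
\[ \sigma_z(dx^j,p^{N-j})=0,\qquad 0\le j<N. \]
If $p$ is not proportional to $dx_z$, these are $N$ independent conditions on $(w_0,w_1)$. Since $N>2d-1=\dim\mathbb P(T^*X)$, this case does not occur for general $\sigma$. So $p$ is proportional to $dx_z$. The equations $\sigma_z(df^j,p^{N-j})=0$ for $0\le j<N$ then say that
\[ f(z)=f_1(z)=\dots=f_{N-1}(z)=0. \]
As $N-1>d$, the general functions $f_1,\dots,f_{N-1}$ have no common zero outside $\Gamma$. Hence $z\in\Delta$.

Since $\sigma$ is nonsingular at $z$ and $\Delta$ is finite, there is $\varphi\in\cO$ vanishing on $\Delta$ with $\sigma_z(d\varphi,p^{N-1})\ne0$. Choose $\psi\in T$ with $\psi(z,p)\ne0$. By the previous paragraph, $\varphi\psi$ vanishes at every zero of $\mathfrak j$, so $\varphi\psi\in\sqrt{\mathfrak j}$. The derivation $\{\sigma,-\}$ preserves $\mathfrak j$, and hence, in characteristic $0$, its radical. However,
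\[ \{\sigma,\varphi\psi\}(z,p)=N\,\psi(z,p)\,\sigma_z(d\varphi,p^{N-1})\ne0. \]
This contradiction proves (B), and with it the theorem for $d\ge2$.

\subsection*{The case $d=1$}

Here $\cO$ is finite over $\C[x]$. Take $\sigma$ general in a large finite-dimensional subspace of $T^{\otimes3}$. Then $\sigma$ has at least one zero, its zeros are simple, and the values of $x$ at its zeros are distinct and lie outside $x(C)$. Let $y$ be an operator with symbol $\sigma$; we specify its lower terms below.

The subalgebra $S$ generated by $x$ and $y$ contains $\cO'=\C[x,f]$, where $f=\sigma(dx^3)$. Condition (C) holds because $\gr S$ contains $\sigma(dx^2,-)$.

Let $z$ be a zero of $\sigma$, and let $\mathfrak n$ be its image in $\Spec\cO'$. The zeros of $f$ are those of $\sigma$ and the points of $C$. So $z$ is the only point above $\mathfrak n$, and $t=x-x(z)$ is a uniformizer at $z$. By Nakayama's lemma, $\cO'_{\mathfrak n}=\cO_z$. This proves (A).

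For (B), it suffices to find a vector field in $S$ that does not vanish at $z$. Put
\[ S_z=\{a\in\cD(\cO_z)\ :\ sa\in S\text{ for some }s\in\cO'-\mathfrak n\}. \]
If $a\in S$ and $s\in\cO'$, then $s^ra\in Ss$ for large $r$, because $\ad s$ is locally nilpotent. Hence $S_z$ is an algebra. It contains $\cO_z$ and $y$. Write $\partial=d/dt$. Multiplying $y$ by a unit gives an element
\[ y'=t\partial^3+b\partial^2+c\partial+e\in S_z,\qquad b,c,e\in\cO_z. \]
By adding a general second-order operator to $y$, we arrange that $\beta=b(z)\notin\{0,3\}$ at every zero $z$ of $\sigma$.

Since $[[y',t],t]=6t\partial+2b$, the algebra $S_z$ contains $\theta=t\partial$. Modulo the algebra generated by $\cO_z$ and $\theta$,
\[ ty'\equiv\theta(\theta+\beta-1)\,\partial,\qquad [y',t]\equiv(3\theta+2\beta)\,\partial. \]
The two polynomials in $\theta$ are coprime because $\beta\notin\{0,3\}$. Therefore $\partial\in S_z$. So $S$ contains $s\partial$ for some $s$ with $s(z)\ne0$. This proves (B) and completes the proof of Theorem~\ref{thm.dx}.\qed

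\section{Proof of Theorem~\ref{thm.env}}\label{s.env}

We separate the summands of one element by their weights under another. This device goes back to M.~Kuranishi's proof that semisimple Lie algebras are $2$-generated \cite{Ku}.

\begin{proposition}\label{p.weights}
Let $B$ be a finitely generated algebra and $A\subset B$ a simple left noetherian subalgebra. Suppose that, for some $h\in A$, the operator $\ad h$ is locally finite on $B$ and has infinitely many eigenvalues on $A$. Then $\gen_\C(B)\le2$.
\end{proposition}

For example, $\gen_\C(R\otimes A_n)\le2$ for every finitely generated algebra $R$ and every $n\ge1$. Take $h=pq$, where $p,q\in V$ and $[p,q]=1$.

\begin{proof}
Grade $A$ and $B$ by the generalized eigenspaces of $\ad h$. Any subalgebra containing $h$ is graded. So it suffices to generate $B$ by finitely many homogeneous elements of distinct degrees: their sum and $h$ then generate $B$.

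If $L$ is a proper graded left ideal of $A$, then $A_\lambda\not\subset L$ for infinitely many $\lambda$. Otherwise $A/L$ would have only finitely many nonzero components, and would be killed by $A_\lambda$ for almost all $\lambda$. This is impossible, since $A/L$ is faithful.

By the ascending chain condition, we can therefore choose homogeneous elements $a_j\in A_{\lambda_j}$ one at a time until $\sum_jAa_j=A$. At each stage we may avoid any finite set of degrees. Write $1=\sum_jb_ja_j$ with $b_j\in A_{-\lambda_j}$. A homogeneous element $g\in B_\gamma$ then equals $\sum_j(gb_j)a_j$, and the factors have degrees $\gamma-\lambda_j$ and $\lambda_j$.

Do this for each member of a finite homogeneous generating set of $B$. At every stage, choose $\lambda_j$ so that $\lambda_j$ and $\gamma-\lambda_j$ differ from each other and from all degrees used before. The resulting factors form the required generating set.
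\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.env}]
Let $A$ be a simple quotient of $U(\mathfrak g)$. It is noetherian, and $\ad h$ is locally finite on $A$ for every $h\in\mathfrak g$. By Proposition~\ref{p.weights}, we may assume that each of these operators has only finitely many eigenvalues on $A$.

Let $\mathfrak g=\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition. A nilpotent element $e\in\mathfrak s$ satisfies $[h,e]=2e$ for some $h\in\mathfrak s$, so its image in $A$ is nilpotent. Such elements span $\mathfrak s$. By the Poincar\'e--Birkhoff--Witt theorem, the image $A'$ of $U(\mathfrak s)$ is finite-dimensional, and hence semisimple.

A prime ideal of $U(\mathfrak g)$ meets $U(\mathfrak r)$ in a prime ideal, and prime ideals of $U(\mathfrak r)$ are completely prime \cite[3.3.4 and 3.7.2]{Di}. So the image $A''$ of $U(\mathfrak r)$ is a domain. A nonzero eigenvalue of $\ad h$ on $A''$ would then produce infinitely many. Thus every element of $\mathfrak g$ acts nilpotently on the image of $\mathfrak r$. That image is therefore a nilpotent Lie algebra which commutes with $A'$.

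The central idempotents of $A'$ are now central in $A$. So $A'$ is a matrix algebra, $A=A'\otimes A''$, and $A''$ is simple. A simple quotient of the enveloping algebra of a nilpotent Lie algebra is $\C$ or a Weyl algebra \cite[4.7.9]{Di}. In the first case $A$ is a matrix algebra, which is generated by two elements. In the second case Proposition~\ref{p.weights} applies.
\end{proof}

\end{document}
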